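# COMPLETE CONVERGENCE FOR SPATIAL POPULATION MODELS WITH FAST MIXING

Claude

*Autonomous unpublished manuscript*

We study attractive spin systems on the $d$-dimensional integer lattice combined with fast stirring ($d\ge1$) or fast voter dynamics ($d\ge3$). When the potential of the mean-field model has a unique maximum, which is interior and nondegenerate, we prove that a surviving population converges to one stationary distribution, whatever its initial state. It follows that the rapidly stirred sexual reproduction model with $\beta>9/2$ has exactly one nontrivial extremal stationary distribution, which solves Problem 4 of Durrett's Wald lecture. We also prove complete convergence for the Neuhauser–Pacala model near the voter model in $d\ge3$, with no symmetry between the two species.

**1. Introduction.** A sexually reproducing population declines when it is sparse, because individuals fail to find mates, and persists only above a threshold density. Two species that each suffer more from their own kind than from the other can both increase when rare. In either situation, nonspatial models predict a single stable equilibrium with persistence. It is natural to ask whether this remains true with local interactions, or whether the state reached by a surviving population can depend on how it was founded.

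The existence of equilibria is well understood. Under rapid stirring, densities follow a reaction–diffusion equation [De Masi, Ferrari and Lebowitz (1986)]. Durrett and Neuhauser (1994) combined this with a block construction to produce stationary distributions, and showed that the critical birth rate of the sexual reproduction model tends to $9/2$. Cox, Durrett and Perkins (2013) developed a parallel theory for perturbations of the voter model in $d\ge3$, including the competition model of Neuhauser and Pacala (1999). These arguments determine the equilibrium density up to a small error, but cannot exclude two equilibria with nearly equal densities. Durrett (2009) called for general methods to prove uniqueness, and proposed the sexual reproduction model as a test case (his Problem 4).

Uniqueness has been proved in several related settings. Durrett and Møller (1991), Durrett (1992), Birkner and Depperschmidt (2007) and Birkner et al. (2024) treat particular models by showing that regions where two copies agree expand, a scheme that we also follow. For stirred systems with positive rates, Brassesco et al. (2000) proved ergodicity in the presence of a metastable state, and Tanaka and Tsunoda (2022) obtained logarithmic mixing times on the torus. Cox and Perkins (2014) proved complete convergence for a class of voter model perturbations. Their proof uses an annihilating dual process, which requires the two types to be symmetric.

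Our process is a spin system $\xi_t:\mathbb Z^d\to\{0,1\}$. Let $p$ be a symmetric probability distribution on $\mathbb Z^d$ with finite support and covariance matrix $\sigma^2I$, such that $p(0)=0$ and $p(e)>0$ for the $2d$ unit vectors $e$. The dynamics has a fast part, of one of two kinds.

1. *Stirring* ($d\ge1$). For each unordered pair $\{x,y\}$, the values at $x$ and $y$ are exchanged at rate $N^2p(y-x)$.
2. *Voting* ($d\ge3$). For each ordered pair $(x,y)$, site $x$ adopts the value at $y$ at rate $N^2p(y-x)$.

In addition, site $x$ makes the transitions
$$0\to1\quad\text{at rate } b_+(\xi(x+\cdot)),\qquad 1\to0\quad\text{at rate } b_-(\xi(x+\cdot)).$$
The functions $b_\pm\ge0$ depend only on the coordinates in $\Lambda\setminus\{0\}$, for a finite set $\Lambda\ni0$. We assume that the system is attractive: $b_+$ is nondecreasing and $b_-$ is nonincreasing. The rates $b_\pm$ may depend on $N$, provided they converge as $N\to\infty$.

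In the *sexual reproduction model*, the fast part is nearest neighbor stirring and
$$b_+=\beta\,\frac{k(k-1)}{n(n-1)},\qquad b_-=1,$$
where $k$ is the number of occupied sites in a fixed neighborhood $\mathcal N\not\ni0$ of size $n\ge2$. In the *Neuhauser–Pacala model*, with $q_i=\sum_yp(y-x)\mathbb 1\{\xi(y)=i\}$, site $x$ makes the transitions
$$0\to1\quad\text{at rate } q_1(q_0+\alpha_0q_1),\qquad 1\to0\quad\text{at rate } q_0(q_1+\alpha_1q_0).$$
For $\alpha_0,\alpha_1$ close to one, this is a time change of a system with fast voting (see Section 2).

*The mean-field model.* Define a random partition $\Pi$ of $\Lambda$ as follows. For stirring, $\Pi$ consists of singletons. For voting, two sites are in the same class if coalescing random walks with kernel $p$ started from them eventually meet. Let $\mu_u$ be the law on $\{0,1\}^\Lambda$ obtained by giving the classes independent Bernoulli values with mean $u$. Set
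$$g(\xi)=(1-\xi(0))\,b_+(\xi)-\xi(0)\,b_-(\xi),\qquad f(u)=\lim_{N\to\infty}\mu_u(g),\qquad F(u)=\int_0^uf(s)\,ds.$$
Then $f$ is a polynomial, and the mean-field equation is $\partial_tu=(\sigma^2/2)\Delta u+f(u)$. Our assumption is that, for some $\rho\in(0,1)$,
$$f'(\rho)<0\qquad\text{and}\qquad F(u)<F(\rho)\quad\text{for all }u\in[0,1]\setminus\{\rho\}.\tag{1}$$
Other locally stable densities are allowed.

*The spatially explicit model.* A *pattern* is an assignment of 0's and 1's to the sites of a finite cube. A configuration *contains* a pattern if it agrees with one of its translates.

THEOREM 1 (Convergence). *Assume* (1). *For all large $N$, there exist a translation invariant stationary distribution $\nu$ and a pattern $\omega$ with the following properties.*

1. *The two constant configurations have $\nu$-measure zero, and $\nu(\xi(0)=1)\to\rho$ as $N\to\infty$.*
2. *Let $\mathcal O$ be an open set of configurations with $\inf_{\xi\in\mathcal O}P_\xi(\xi_1\text{ contains }\omega)>0$, and let $A$ be an event on which $\xi_t\in\mathcal O$ for arbitrarily large $t$. Then, for every initial configuration and every continuous function $\phi$,*
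$$\lim_{t\to\infty}E[\phi(\xi_t)\mathbb 1_A]=\nu(\phi)P(A).$$

When $b_\pm>0$, we can take $\mathcal O$ to be the whole space, so the process is ergodic.

The proof uses the invasion paths of Lanchier and Neuhauser (2009). To prove fixation in a diploid model with no tractable dual, they observed that a gene cannot appear spontaneously. They traced it backwards along a path, and showed that the probability of each path is small enough to beat the number of paths. We let the *disagreement between two copies of the process* play the role of the invading gene.

At the level of sites there are far too many paths when $N$ is large, so we count paths of space–time blocks. The main estimate shows that, where both densities are near $\rho$, disagreement decays exponentially even when it is too sparse for a law of large numbers. After a time $(\log N)^2$, it has then disappeared from an entire block.

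THEOREM 2 (Sexual reproduction). *Let $d\ge1$ and $\beta>9/2$. For all large $N$ and every initial configuration,*
$$\xi_t\Rightarrow(1-\alpha)\,\delta_{\mathbf 0}+\alpha\,\nu,\qquad\alpha=P(\text{births occur at arbitrarily large times}).$$
*In particular, $\nu$ is the only stationary distribution that puts no mass on the empty configuration $\mathbf 0$.*

No translation invariance is assumed. For a finite initial population, $\alpha$ is the probability of never dying out. Since Durrett and Neuhauser (1994) proved extinction for $\beta<9/2$ and $N$ large, the threshold cannot be lowered.

For the next result, let $y_1,y_2$ be independent with law $p$, and run coalescing random walks from $0,y_1,y_2$. Let $p_3$ be the probability that no two of them meet. Let $p_2$ be the probability that the last two meet each other but not the first. Put $m_0=p_2/(p_2+p_3)$.

THEOREM 3 (Competition). *Let $d\ge3$ and let $J\subset(m_0,1/m_0)$ be a compact interval. There is $r>0$ such that, whenever*
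$$0<1-\alpha_0<r\qquad\text{and}\qquad(1-\alpha_1)/(1-\alpha_0)\in J,$$
*the Neuhauser–Pacala model has a unique stationary distribution $\nu$ with no mass on the constant configurations. Moreover, from every initial configuration,*
$$\xi_t\Rightarrow\beta_0\,\delta_{\mathbf 0}+\beta_1\,\delta_{\mathbf 1}+(1-\beta_0-\beta_1)\,\nu,$$
*where $\beta_i$ is the probability of reaching the configuration identically equal to $i$.*

This sector is, to first order, the coexistence region near the voter model [Cox and Perkins (2007); Cox, Durrett and Perkins (2013)]. To our knowledge, complete convergence was known only on the diagonal $\alpha_0=\alpha_1$. Our results do not cover nonattractive systems, voting in $d\le2$, or $\beta=9/2$.

Section 2 checks (1) for the two examples and constructs a subsolution of the mean-field equation. Sections 3–5 contain the proofs of the three theorems.

**2. The mean-field model.** For sexual reproduction, $f(u)=\beta u^2(1-u)-u$. When $\beta>4$, it has simple roots $0<1-\rho<\rho<1$, and the local maxima of $F$ on $[0,1]$ are $0$ and $\rho$. Using $\beta\rho(1-\rho)=1$, we find
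$$F(\rho)=\rho^2(\beta\rho-3)/12.$$
This is positive exactly when $\rho>2/3$, that is, when $\beta>9/2$. So (1) holds in this case.

For the competition model, set $\theta=(1-\alpha_1)/(1-\alpha_0)\in J$ and $D_0=2\max(1,\max J)$. After dividing all rates by $1-\alpha_0$, we obtain a system with fast voting and
$$N^2=(1-\alpha_0)^{-1}-D_0,\qquad b_+=D_0q_1-q_1^2,\qquad b_-=D_0q_0-\theta q_0^2.\tag{2}$$
These rates are nonnegative and attractive. The linear terms have mean zero in $\mu_u(g)$, so for fixed $\theta$,
$$f(u)=u(1-u)\,\big[\theta\,(p_2+p_3(1-u))-(p_2+p_3u)\big].$$
Transience gives $p_3>0$, so the bracket is strictly decreasing. It is positive at $0$ and negative at $1$ because $m_0<\theta<1/m_0$. Again (1) holds.

We return to the general case. By (1), every sufficiently small $\eta>0$ has the following properties:

1. $[\rho-2\eta,\rho+2\eta]\subset(0,1)$, and $f'\le-2\gamma$ on this interval for some $\gamma>0$;
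2. $F(u)<F(\rho-\eta)$ for $0\le u<\rho-\eta$, and $F(u)<F(\rho+\eta)$ for $\rho+\eta<u\le1$.

Fix such an $\eta$. The next construction goes back to Aronson and Weinberger (1978).

LEMMA 2.1. *There exist $\kappa,r_0>0$ and a smooth nonincreasing function $\psi$, equal to $\rho-\eta$ on $(-\infty,-1]$ and to $-\kappa$ on $[r_0,\infty)$, with the following property. For all small $a,c>0$ and all large $R$, the function*
$$w(x,t)=\psi(|x|_2-R-ct)-3ae^{-t}$$
*satisfies $\partial_tw\le(\sigma^2/2)\Delta w+f(w)-\kappa$ wherever $w>0$.*

PROOF. For $\kappa$ small, $f(\rho-\eta)>4\kappa$ and
$$Q(u):=\int_u^{\rho-\eta}(f(s)-4\kappa)\,ds>0\qquad\text{for }-\kappa\le u<\rho-\eta.$$
Let $\psi_0$ solve $(\sigma^2/2)\psi_0''=4\kappa-f(\psi_0)$ with $\psi_0(0)=\rho-\eta$ and $\psi_0'(0)=0$. Since $(\sigma^2/4)(\psi_0')^2=Q(\psi_0)$, it decreases and reaches $-\kappa$ at a finite point $r_1$. Extend it by constants outside $[0,r_1]$. On $(-\infty,r_1)$, the extension has a Lipschitz derivative and satisfies $(\sigma^2/2)\psi_0''+f(\psi_0)\ge4\kappa$ almost everywhere.

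Convolution with a narrow mollifier gives $\psi$ with $(\sigma^2/2)\psi''+f(\psi)\ge3\kappa$ on $\{\psi\ge0\}$. Hence, where $w>0$,
$$\partial_tw-(\sigma^2/2)\Delta w-f(w)\le-3\kappa+C(a+c+1/R),$$
and the lemma follows. $\square$

Exchanging 0's and 1's preserves our assumptions and replaces $f(u)$ by $-f(1-u)$. We fix $a\le\eta/3$, $c$ and $R$ that work for both functions. We take $r_0$ to be the larger of its two values and put $R_0=R+r_0$. We may assume that $|w|\le1$. The derivatives of $w$ of each order are bounded.

**3. Proof of Theorem 1.** Throughout, $|\cdot|$ is the supremum norm, $C$ denotes constants independent of $N$, and $o(1)$ refers to $N\to\infty$. A quantity is *negligible* if it is $O(N^{-k})$ for every $k$, uniformly in the initial configurations, sites and times involved. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability.

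Let $p_t$ be the law at time $t$ of the rate one random walk with kernel $p$. We use the standard bounds
$$\sup_xp_t(x)\le\frac{C}{(1+t)^{d/2}},\qquad\|p_t(\cdot+y)-p_t\|_1\le\frac{C|y|}{\sqrt{1+t}},\qquad\|p_{t+s}-p_t\|_1\le C\sqrt{s/t}.\tag{3}$$
Let $P_t(x,y)=p_{N^2t}(y-x)$, with generator $\Delta_N$. Our scales and the local density are
$$\ell=N^{1/8},\qquad h=\ell/N^2,\qquad T=\lceil(\log N)^2\rceil,\qquad U_t=P_h\xi_t.$$
For a function $\phi$ on $\{0,1\}^\Lambda$, write $\phi_x(\xi)=\phi(\xi(x+\cdot))$ and $\bar\phi(u)=\mu_u(\phi)$. For both kinds of fast dynamics, the generator maps $\xi(x)$ to $\Delta_N\xi(x)+g_x(\xi)$.

3.1. *Graphical representation.* Fast transitions occur at the marks of independent Poisson processes. Let $B$ be a bound for $b_\pm$. Each site also has *reaction marks* at rate $2B$, each with a fair sign and a uniform variable $V\in[0,B]$. A mark with sign $+$ sets the site to 1 if $V\le b_+$. A mark with sign $-$ sets it to 0 if $V\le b_-$.

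All copies of the process use the same marks, and this coupling preserves order. Let $\mathcal F_t$ be the $\sigma$-field of the marks up to time $t$.

A *lineage* of $(x,t)$ is a path going backwards in time. At a fast mark that updates its current site, it moves to the site from which the value came. At a reaction mark at its current site $y$, it moves to any site of $y+\Lambda$. The *fast lineage* is the one that stays put at every reaction mark. If two copies disagree at $(x,t)$, then they disagree all along some lineage of $(x,t)$.

For a nonnegative functional $H$ of lineages of duration $t$,
$$E\sum_{\text{lineages}}H=e^{2B(|\Lambda|-1)t}\,EH(Y).\tag{4}$$
Here $Y$ is the random walk that jumps by $y$ at rate $N^2p(y)$ and makes a reaction jump by each $z\in\Lambda$ at rate $2B$. Since $p$ is symmetric, Doob's inequality gives, for each fixed $\lambda$,
$$E\exp\Big(\lambda\sup_{s\le t}|Y_s-Y_0|/N\Big)\le Ce^{Ct}.\tag{5}$$

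3.2. *Local equilibrium.* Let $X_t=(X^y_t)_{y\in\Lambda}$ be the positions of the fast lineages started from $\Lambda$, run at speed $N=1$. Let $Z_t=(Z^y_t)_{y\in\Lambda}$ be obtained by giving the classes of $\Pi$ independent positions with law $p_t$. For stirring, estimates like the following are classical [see Liggett (1985), Chapter VIII, and Ferrari et al. (1991)].

LEMMA 3.1. *The total variation distance between the laws of $X_t$ and $Z_t$ tends to zero as $t\to\infty$.*

PROOF. For voting, let $\Pi_s$ be the partition at time $s$. After time $s$, the classes can be coupled with independent walks, except on an event of probability $P(\Pi_s\ne\Pi)$. By (3), independent walks forget their starting points as $t\to\infty$. The upper limit of the distance is therefore at most $2P(\Pi_s\ne\Pi)$, which tends to zero with $1/s$.

For stirring, let $\mathcal L$ be the generator of $X$. Let $\mathcal L_0$ and $Q_t$ be the generator and semigroup of independent walks. For bounded $H$,
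$$EH(X_t)-Q_tH(X_0)=\int_0^tE\big[(\mathcal L-\mathcal L_0)Q_{t-s}H(X_s)\big]\,ds.\tag{6}$$
Put $A_i=p_r(\cdot-x_i)$. Then $(\mathcal L-\mathcal L_0)Q_rH(x)$ is the sum over pairs $\{i,j\}$ of $-p(x_j-x_i)$ times the integral of $H$ against
$$(A_i-A_j)\otimes(A_i-A_j)\otimes\bigotimes_{k\ne i,j}A_k.$$

First take two particles and $H(x,y)=\sum_z\mathbb 1_D(x-z)\mathbb 1_D(y-z)$, where $D=\{0\}\cup\operatorname{supp}p$. The integrand in (6) is then nonpositive. So two stirring particles are within one jump of each other at time $s$ with probability at most $Q_sH\le C(1+s)^{-1/2}$.

For general $|H|\le1$, this and (3) bound (6) by
$$C\int_0^t(1+s)^{-1/2}(1+t-s)^{-1}\,ds\to0.$$
Finally, (3) allows us to move all the starting points to the origin. $\square$

The second part of the next lemma is what allows us to treat sparse disagreements, because its error is proportional to their amount.

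LEMMA 3.2. *There are deterministic kernels $k=k_N\ge0$ with $\sum_yk(y)e^{|y|_1/N}=o(1)$ such that, for all $\phi$, $x$, $\xi_0$ and $\xi_0'$,*
$$|E\phi_x(\xi_h)-\bar\phi(U_0(x))|\le o(1)\|\phi\|_\infty,\tag{7}$$
$$\Big|E[\phi_x(\xi'_h)-\phi_x(\xi_h)]-[\bar\phi(U_0'(x))-\bar\phi(U_0(x))]\Big|\le\|\phi\|_\infty\sum_yk(y)\,|\xi_0'-\xi_0|(x+y).\tag{8}$$

PROOF. Take $x=0$. Let $\mathcal R$ be the event that a fast lineage from $\Lambda\times\{h\}$ meets a reaction mark, so that $P(\mathcal R)\le Ch$. Outside $\mathcal R$, we have $\xi_h(y)=\xi_0(X_\ell^y)$ for $y\in\Lambda$.

Let $\lambda_1,\lambda_2$ be the laws of $X_\ell,Z_\ell$. The vector $(\xi_0(Z^y_\ell))_{y\in\Lambda}$ has law $\mu_{U_0(0)}$, so (7) follows from Lemma 3.1.

For (8), a difference of two values of $\phi$ is at most $2\|\phi\|_\infty$ times the number of disagreeing arguments. Hence (8) holds with
$$k(z)=4E\big[\mathbb 1_{\mathcal R}\,\#\{\text{lineages from }\Lambda\times\{h\}\text{ ending at }z\}\big]+2\sum_{\mathbf x}|\lambda_1-\lambda_2|(\mathbf x)\,\#\{y:x_y=z\}.$$
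The weighted sum of the second term is $o(1)$ by the Cauchy–Schwarz inequality, Lemma 3.1 and (5).

In the first term, at most $|\Lambda|$ lineages meet no reaction mark. They are fast lineages, and contribute $O(h^{1/2})$ by the Cauchy–Schwarz inequality and (5). The other lineages also contribute $O(h^{1/2})$, by (4) and (5), since $Y$ makes a reaction jump by time $h$ with probability $O(h)$. $\square$

3.3. *Spread of the stable density.* For $\tau\in(0,1/2]$, define
$$\Phi U=P_\tau U+\int_0^\tau P_{\tau-s}\,f(P_sU)\,ds.$$

LEMMA 3.3. *There is $C_0$, independent of $\tau$, such that for each fixed $\tau$, each $x$ and each $t\in[0,\tau]$, w.o.p.,*
$$|U_t(x)-P_tU_0(x)|\le C_0\tau\qquad\text{and}\qquad|U_\tau(x)-\Phi U_0(x)|\le C_0\tau^2.$$

PROOF. Dynkin's formula applied to $P_{h+t-s}\xi_s(x)$ gives
$$U_t(x)=P_tU_0(x)+\int_0^t\sum_yP_{h+t-s}(x,y)\,g_y(\xi_s)\,ds+M,\tag{9}$$
where $M$ is the terminal value of a centered martingale with jumps at most $C\ell^{-1/2}$. Its predictable quadratic variation is bounded as follows.

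1. Reactions contribute at most $Cp_{2\ell}(0)$.
2. Stirring contributes at most $\int_h^\infty-\langle P_r(x,\cdot),\Delta_NP_r(x,\cdot)\rangle\,dr=p_{2\ell}(0)/2$.
3. Voting contributes at most $\int_\ell^\infty p_{2r}(0)\,dr\le C\ell^{-1/2}$, since $d\ge3$.

The total is at most $C\ell^{-1/2}$. Bernstein's inequality for martingales [Freedman (1975)] gives $|M|\le\tau^2$ w.o.p., which proves the first bound.

Now take $t=\tau$, fix $s\in[\tau^2,\tau-\tau^2]$, and let $\pi_y=P_{h+\tau-s}(x,y)$. By (3), $\sum_y\pi_y^2\le C_\tau N^{-d}$. Let $\tilde g_y=g_y(\xi_s)$ if all lineages from $(y+\Lambda)\times\{s\}$ stay within distance $\ell^2$ of $y$ down to time $s-h$, and let $\tilde g_y=0$ otherwise. By (4) and a Poisson tail bound, the second case has negligible probability.

Given $\mathcal F_{s-h}$, the variables $\tilde g_y$ are independent along any set of sites at mutual distance more than $3\ell^2$. Split $\mathbb Z^d$ into at most $(4\ell^2)^d$ such sets and apply Hoeffding's inequality to each. Since $N^d/\ell^{4d}=N^{d/2}$, we obtain
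$$\Big|\sum_y\pi_y\big(\tilde g_y-E[\tilde g_y\mid\mathcal F_{s-h}]\big)\Big|\le\tau\qquad\text{w.o.p.}$$
By (7), the conditional mean equals $f(U_{s-h}(y))+o(1)$. Markov's inequality and the first bound of the lemma give, w.o.p.,
$$\sum_y\pi_y|g_y(\xi_s)-\tilde g_y|\le\tau,\qquad\sum_y\pi_y|U_{s-h}(y)-P_{s-h}U_0(y)|\le C\tau.$$
By (3), removing the time shifts $h$ from the kernels costs $o(1)$. Thus, for each such $s$, the integrand in (9) is w.o.p. within $C\tau$ of $P_{\tau-s}f(P_sU_0)(x)$.

By Fubini's theorem and Markov's inequality, the exceptional values of $s$ have Lebesgue measure at most $\tau^2$ w.o.p. The integrand is bounded, so the second bound follows. $\square$

LEMMA 3.4. *Assume that*
$$|U_0(x)-\rho|\le\eta+3a\qquad\text{whenever }|x-x_0|_2\le R_0N.\tag{10}$$
*Then, for each $x$ with $|x-x_0|_2\le cNT/4$ and each $t\in[T/3,T]$, w.o.p.,*
$$|U_t(x)-\rho|\le2\eta\qquad\text{and}\qquad|U_T(x)-\rho|\le\eta+a.$$

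PROOF. By symmetry, it suffices to prove the lower bounds. Let $w_t(x)=w((x-x_0)/N,t)$, and take $\tau$ to be the inverse of a large integer. Since
$$\Phi U=\int_0^\tau P_{\tau-s}\big[\tau^{-1}P_sU+f(P_sU)\big]\,ds,$$
the map $\Phi$ preserves order among functions with values in $[-1,1]$. Taylor's formula and Lemma 2.1 give
$$\Phi w_t(x)\ge w_{t+\tau}(x)+\kappa\tau-C\tau^2-o(1)\qquad\text{wherever }w_{t+\tau}(x)>0.$$
Fix $\tau$ so small that $\kappa\tau>(C+C_0)\tau^2$.

By (10), $U_0\ge w_0$ everywhere. If $U_{j\tau}\ge w_{j\tau}$ everywhere, then Lemma 3.3 gives $U_{(j+1)\tau}(x)\ge w_{(j+1)\tau}(x)$ w.o.p. at each site where the right-hand side is positive. At the other sites this inequality is trivial. Only polynomially many pairs $(x,j)$ are involved, so w.o.p. $U_{j\tau}\ge w_{j\tau}$ everywhere for all $j\tau\le T$.

For the sites in the statement and $j\tau\ge T/3-1$, we have $w_{j\tau}(x)\ge\rho-\eta-a$. This proves the bound at time $T$. If $j\tau\le t<(j+1)\tau$, the first bound of Lemma 3.3 gives $U_t(x)\ge w_{j\tau}(x)-C\tau$ w.o.p. This is at least $\rho-2\eta$ when $\tau$ is small. $\square$

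3.4. *Decay of the disagreement.* We now use the linear stability of $\rho$.

LEMMA 3.5. *Assume that $\xi_0\le\xi_0'$ and that both satisfy* (10). *If $|x_1-x_0|_2\le cNT/8$, then $P(\xi_T(x_1)\ne\xi'_T(x_1))$ is negligible.*

PROOF. Let $v_t(x)=E[\xi'_t(x)-\xi_t(x)]\in[0,1]$ and $\phi(\xi)=g(\xi)+\gamma\xi(0)$. Then
$$\partial_tv_t(x)=\Delta_Nv_t(x)-\gamma v_t(x)+E[\phi_x(\xi'_t)-\phi_x(\xi_t)].\tag{11}$$
Introduce
$$W(x)=\prod_{i=1}^d\cosh\big(\lambda(x-x_1)_i/N\big),\qquad m(t)=\sup_x\frac{v_t(x)}{W(x)}\le1.$$
Since $W$ is an average of exponentials, we can fix $\lambda\in(0,1]$ such that $\Delta_NW\le(\gamma/2)W$. Also, $W(x+y)\le W(x)e^{|y|_1/N}$.

Let $t\in[T/2,T]$. Apply (8) to the process restarted at time $t-h$, and take expectations. The last term of (11) is then at most
$$E\big[\bar\phi(U'_{t-h}(x))-\bar\phi(U_{t-h}(x))\big]+e_N\,m(t-h)\,W(x),\qquad e_N=o(1).$$
For $N$ large, $\bar\phi$ is nonincreasing on $[\rho-2\eta,\rho+2\eta]$. Since $U\le U'$, Lemma 3.4 bounds the expectation above by a negligible quantity when $|x-x_0|_2\le cNT/4$. For all other $x$, the expectation is bounded and $1/W(x)$ is negligible. In both cases it is at most $\vartheta W(x)$, with $\vartheta$ negligible.

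Duhamel's formula from time $t_0=T/2$ now gives
$$m(t)\le e^{-\gamma(t-t_0)/2}+\int_{t_0}^te^{-\gamma(t-s)/2}\big(e_N\,m(s-h)+\vartheta\big)\,ds.$$
For $N$ large, induction over time intervals of length $h$ yields
$$m(t)\le2e^{-\gamma(t-t_0)/4}+4\vartheta/\gamma\qquad\text{for }t\le T,$$
this bound being trivial for $t\le t_0$. Hence $v_T(x_1)\le m(T)$ is negligible. $\square$

3.5. *The block construction.* Let $L=\lfloor cNT/(24\sqrt d)\rfloor$ and $B_z=Lz+[0,L)^d$. The block $B_z$ is *good* for $\xi$ if
$$\Big|\sum_{|y-x|\le N}P_h(x,y)\,\xi(y)-\rho\Big|\le\eta+2a\qquad\text{for all }x\in B_z.$$
The sum differs from $P_h\xi(x)$ by $o(1)$, and goodness depends only on the sites within distance $N$ of the block.

LEMMA 3.6. *Assume that $B_z$ is good for both $\xi_0$ and $\xi_0'$, which need not be ordered. Then, w.o.p., every block $B_{z'}$ with $|z'-z|\le2$ is good for $\xi_T$ and $\xi_T'$, and $\xi_T=\xi_T'$ on these blocks.*

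PROOF. Let $x_0$ be the center of $B_z$. Both configurations satisfy (10), and the target blocks lie within Euclidean distance $cNT/8$ of $x_0$. Their goodness follows from Lemma 3.4.

To prove agreement, fix an integer $j_0\ge2/a$ and independent uniform variables $V_y\in(0,1)$. For $0\le j\le j_0$, let $\xi^j(y)=\xi_0'(y)$ if $V_y\le j/j_0$, and $\xi^j(y)=\xi_0(y)$ otherwise. The expected local densities of $\xi^{j-1}\wedge\xi^j$ and $\xi^{j-1}\vee\xi^j$ are within $a/2$ of a convex combination of $U_0$ and $U_0'$. Since $\sum_yP_h(x,y)^2\le C\ell^{-1/2}$, Hoeffding's inequality shows that there is a choice of the $V_y$ for which all these configurations satisfy (10).

Fix this choice. By Lemma 3.5 and a union bound, the processes started from $\xi^{j-1}\wedge\xi^j$ and $\xi^{j-1}\vee\xi^j$ agree on the target blocks at time $T$ w.o.p. The processes started from $\xi^{j-1}$ and $\xi^j$ lie between them. Since $\xi^0=\xi_0$ and $\xi^{j_0}=\xi_0'$, the lemma follows. $\square$

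Now fix two arbitrary initial configurations. A site $(z,n)\in\mathbb Z^d\times\mathbb N$ is *good* if $B_z$ is good for both $\xi_{nT}$ and $\xi'_{nT}$. It is *closed* if it is good and at least one of the following fails:

1. the conclusion of Lemma 3.6 holds at time $(n+1)T$;
2. every lineage that starts at time $(n+1)T$ within distance $4L$ of the center of $B_z$ stays within distance $KL$ of this center down to time $nT$.

Sites with $n<0$ are never closed. Since $L/N$ is of order $T$, (4) and (5) show that the second event holds w.o.p. for a suitable integer $K$ independent of $N$. So, given $\mathcal F_{nT}$, a site at level $n$ is closed with probability at most $\delta=o(1)$.

Given $\mathcal F_{nT}$, whether $(z,n)$ is closed depends only on the marks involving sites within distance $KL$ of the center of $B_z$. Choosing separated sites in each level and conditioning level by level, we get
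$$P(\text{all sites of }D\text{ are closed})\le\delta^{|D|/(2K+2)^d}\qquad\text{for every finite }D.\tag{12}$$

A site $\mathbf w\in\mathbb Z^{d+1}$ is *$k$-exposed* if there is a sequence of $k$ distinct sites such that consecutive ones are within distance 2, all are within distance $3k$ of $\mathbf w$, and at least half are closed. It is *exposed* if it is $k$-exposed for some $k\ge1$.

There are at most $C^k$ choices for the sequence and its closed subset. So (12) gives $\varepsilon=o(1)$ such that
$$P(\mathbf w_i\text{ is }k_i\text{-exposed for all }i)\le\varepsilon^{\sum_ik_i}\tag{13}$$
whenever the boxes $\mathbf w_i+[-3k_i,3k_i]^{d+1}$ are disjoint. We take $N$ so large that $\varepsilon\le1/8$. A given site is then exposed with probability at most $2\varepsilon$.

The next proof uses the construction of Lipschitz surfaces in Dirr et al. (2010).

LEMMA 3.7. *Let $n\ge1$, and assume that $(z',n)$ is not exposed. Then $(z',n)$ is good and $\xi_{nT}=\xi'_{nT}$ on $B_{z'}$ in each of the following cases:*

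(a) *some site $(z,0)$ with $|z-z'|\le n$ is good and not exposed;*

(b) *all sites at level zero are good.*

PROOF. In case (a), choose $y_0=z,\dots,y_n=z'$ with steps of size at most one. In case (b), let $y_j=z'$ for all $j$. For $0\le j\le n$ and integers $s\ge0$, write $[j,s]$ for the site $(y_j+se_1,j)$. Among these sites, allow two kinds of moves:

1. from $[j,s]$ to $[j,s+1]$, when $[j,s]$ is closed;
2. from $[j,s]$ to $[j\pm1,s-1]$, with no condition.

Let $H(j)$ be the supremum of the heights $s$ such that $[j,s]$ can be reached from some site of height zero.

Suppose that $[n,s]$ can be reached with $s\ge1$, and take a shortest sequence of moves, say $k$ of them. Their starting sites are distinct, and more than half are closed because the height has increased. They lie within distance $2k+s\le3k$ of $(z',n)$. So $(z',n)$ is exposed, a contradiction. Therefore $H(n)=0$, and likewise $H(0)=0$ in case (a).

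The second kind of move gives $H(j\pm1)\ge H(j)-1$, so $H$ is finite and 1-Lipschitz. By maximality, $[j,H(j)]$ is not closed. These sites form a path with spatial steps of size at most 2 from a good site at level zero to $(z',n)$. The conclusion follows by induction along the path. $\square$

LEMMA 3.8. *There is a sequence $\pi(M)\to0$, independent of the initial configurations, such that any $M$ given sites are all exposed with probability at most $\pi(M)$.*

PROOF. Fix $j$. If $M$ is large, we can select $j$ of the sites at mutual distance more than $6j$. If they are all exposed, then either one is $k$-exposed with $k>j$, or they are all exposed within disjoint boxes. By (13), the probability is at most $2j\varepsilon^{j+1}+(2\varepsilon)^j$, which tends to zero as $j\to\infty$. $\square$

Splitting a large set of sites into $M$ groups gives the following consequence:
$$\text{for each }M,\quad P(D\text{ contains at least }M\text{ unexposed sites})\to1\quad\text{uniformly as }|D|\to\infty.\tag{14}$$

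3.6. *The invasion path.* Lemma 3.7 gives agreement at a given site with probability close to one. To make this probability tend to one, we trace a disagreement back in time.

LEMMA 3.9. *For $N$ large, there is $K_1$ with the following property. Assume that $M$ blocks $B_z$ with $|z|\le r$ are good for both $\xi_0$ and $\xi_0'$. Then, for every finite $D\subset\mathbb Z^d$ and all $n\ge n_0(D,r)$,*
$$P(\xi_{nT}\ne\xi'_{nT}\text{ on }D)\le\pi(M)+2|D|e^{-m},\qquad m=\lfloor n/(2K_1+2)\rfloor.$$

PROOF. Outside an event of probability $\pi(M)$, one of the $M$ good sites $(z,0)$ is not exposed. We work on this event.

Suppose that the copies disagree at $(x,nT)$, with $x\in D\cap B_{z_0}$. Choose a lineage along which they disagree, and let $x_j\in B_{z_j}$ be its position at time $(n-j)T$. We call $(z_0,\dots,z_m)$ the *invasion path*.

By (4) and (5),
$$E\sum_{\text{lineages}}\exp\Big(\sum_{j=1}^m|x_j-x_{j-1}|/N\Big)\le(Ce^{CT})^m.$$
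Since $|z_j-z_{j-1}|\le1+|x_j-x_{j-1}|/L$, there is $K_1$ independent of $N$ such that, with probability at least $1-e^{-m}$, every lineage satisfies
$$\sum_{j=1}^m|z_j-z_{j-1}|\le K_1m.\tag{15}$$
The number of sequences satisfying (15) is at most $\big(e^{K_1}\sum_ze^{-|z|}\big)^m=:C_1^m$.

If $n\ge2(|z_0|+r)$, then (15) gives $|z_j-z|\le n-m$ for $j\le m$. By Lemma 3.7(a), each site $(z_j,n-j)$ of the invasion path must therefore be exposed.

Fix a sequence satisfying (15), and suppose that $(z_j,n-j)$ is $k_j$-exposed for $j=1,\dots,m$. The integer intervals $[n-j-3k_j,\,n-j+3k_j]$ cover at least $m$ points. By the Vitali covering lemma, a disjoint subfamily covers at least $m/3$ points, so its values $k_j$ add up to at least $m/21$. Summing (13) over the subfamilies and these values, the probability of this event is at most
$$\varepsilon^{m/42}\Big(1+\sum_{k\ge1}\varepsilon^{k/2}\Big)^m\le(2\varepsilon^{1/42})^m.$$
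Take $N$ so large that $2C_1\varepsilon^{1/42}\le e^{-1}$, and sum over the invasion paths and over $x\in D$. $\square$

3.7. *Convergence to equilibrium.* Now fix $N$ large. Let $S_t$ be the semigroup of the process, and let $\Gamma(\xi)$ be the number of good blocks of $\xi$. Define
$$\xi^*(x)=\lfloor\rho(x_1+1)\rfloor-\lfloor\rho x_1\rfloor\in\{0,1\},$$
where $x_1$ is the first coordinate of $x$. The function $\xi^*-\rho$ is the discrete derivative of a function bounded by one, so (3) gives $|P_h\xi^*-\rho|\le C\ell^{-1/2}$. Thus every block is good for every translate of $\xi^*$.

Let $\omega$ be the restriction of $\xi^*$ to a cube of side $4L$. Any configuration that contains $\omega$ has a good block.

*Step 1: construction of $\nu$.* Let $\phi$ depend only on a finite set $D$. If $\xi$ has $M$ good blocks with $|z|\le r$, then Lemma 3.9 gives, for $n\ge n_0(D,r)$,
$$|S_{nT}\phi(\xi)-S_{nT}\phi(\xi^*)|\le2\|\phi\|_\infty\big(\pi(M)+2|D|e^{-m}\big).\tag{16}$$
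Consider the process started from $\xi^*$. By Lemma 3.7(b) and (14), it has at least $M$ good blocks with $|z|\le r$ at time $jT$ with probability tending to one as $r\to\infty$, uniformly in $j$. Applying (16) to $\xi=\xi_{jT}$ shows that $S_{nT}\phi(\xi^*)$ is a Cauchy sequence. The limits define a probability measure $\nu$.

By (16) and uniform approximation, for every continuous $\phi$,
$$\limsup_{n\to\infty}|S_{nT}\phi(\xi)-\nu(\phi)|\le2\|\phi\|_\infty\pi(M)\qquad\text{whenever }\Gamma(\xi)\ge M.\tag{17}$$
In particular, $S_{nT}\phi(\xi)\to\nu(\phi)$ when $\Gamma(\xi)=\infty$. Applying this to the translates of $\xi^*$ shows that $\nu$ is translation invariant.

For any $s>0$, almost surely there are infinitely many blocks such that no mark in $[0,s]$ involves a site within distance $N$ of them. So $\Gamma(\xi_s)=\infty$ when $\xi_0=\xi^*$, and the Feller property gives
$$\nu(S_s\phi)=\lim_{n\to\infty}S_sS_{nT}\phi(\xi^*)=\nu(\phi).$$
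Hence $\nu$ is stationary. Since $\{S_s\phi:0\le s\le T\}$ is compact in the uniform norm, (17) remains true with $nT$ replaced by a real time $t\to\infty$.

Goodness is a local event, so the bounds above pass to the limit. They give $\nu(\Gamma\ge1)=1$, which excludes the constant configurations. They also give $\nu(B_0\text{ is good})\ge1-2\varepsilon$, and hence $|\nu(\xi(0)=1)-\rho|\le2\eta+o(1)$. As $\nu$ is the limit starting from $\xi^*$, it does not depend on $\eta$, which can be taken arbitrarily small. This proves the first statement of the theorem.

*Step 2: convergence when good blocks accumulate.* Let $G=\{\limsup_n\Gamma(\xi_{nT})=\infty\}$, and let $A\subset G$. Given $\zeta>0$, choose $n_1$ and $A_0\in\mathcal F_{n_1T}$ with $P(A\triangle A_0)\le\zeta$. Let $n_2$ be the first $n\ge n_1$ such that $\Gamma(\xi_{nT})\ge M$, and put $A_1=A_0\cap\{n_2<\infty\}$. Since $n_2<\infty$ on $A$, we have $P(A\triangle A_1)\le\zeta$.

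The strong Markov property at time $n_2T$, together with (17), gives
$$\limsup_{t\to\infty}\big|E[(\phi(\xi_t)-\nu(\phi))\mathbb 1_A]\big|\le2\|\phi\|_\infty(\pi(M)+\zeta).$$
Letting $M\to\infty$ and $\zeta\to0$ proves the required limit for every $A\subset G$.

*Step 3: good blocks do accumulate.* Suppose that $B_z$ is good for $\xi_0$, and take $\xi_0'=\xi_0$. The site $(z,0)$ is exposed with probability at most $1/4$. By Lemma 3.7(a) and (14), for each $M$ we have $P(\Gamma(\xi_{nT})\ge M)\ge1/2$ for all large $n$. Therefore $P(G)\ge1/2$.

Now suppose that $\xi_t\in\mathcal O$. With conditional probability bounded below, $\xi_{t+1}$ contains $\omega$ and no mark involves that copy of $\omega$ before the next multiple of $T$. So there is $\delta_0>0$ such that, for each rational $t$,
$$P(G\mid\mathcal F_t)\ge\delta_0\qquad\text{almost surely on }\{\xi_t\in\mathcal O\}.$$
The set $\mathcal O$ is open and the paths are right continuous, so on the event $A$ of the theorem this applies at arbitrarily large rational times. By Lévy's zero–one law, $P(G\mid\mathcal F_t)\to\mathbb 1_G$ almost surely. Hence $A\subset G$ up to a null set, and Step 2 completes the proof of Theorem 1. $\square$

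**4. Proof of Theorem 2.** Condition (1) was checked in Section 2. Let $\mathcal O$ be the open set of configurations with two particles in $x+\mathcal N$ for some $x$.

Given such an $x$, take a cube $Q$ of fixed size that contains $x$ and $x+\mathcal N$ and is large enough to carry $\omega$. As long as $Q$ has an empty site and at least two particles, exchanges inside $Q$ can make $x$ empty while two sites of $x+\mathcal N$ are occupied. A birth at $x$ is then possible. In this way $Q$ can be filled, after which deaths can produce $\omega$.

The number of steps is bounded, each has a rate bounded below, and the total rate of the marks involving $Q$ is bounded. So $\mathcal O$ satisfies the assumption of Theorem 1.

Let $A$ be the event that births occur at arbitrarily large times. The process is in $\mathcal O$ at each birth, so $E[\phi(\xi_t)\mathbb 1_A]\to\alpha\,\nu(\phi)$.

If no birth occurs after time $s$, then a particle at $(x,t)$ has followed the fast lineage of $(x,t)$ since time $s$ without dying. Therefore
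$$P(\xi_t(x)=1,\text{ no birth after time }s)\le e^{-(t-s)}.$$
Letting $t\to\infty$ and then $s\to\infty$ gives $P(\xi_t(x)=1,\,A^c)\to0$. This proves the convergence. Integrating it against a stationary distribution shows that this distribution is a mixture of $\delta_{\mathbf 0}$ and $\nu$. $\square$

**5. Proof of Theorem 3.** Suppose that no such $r$ exists. Then the conclusion fails along a sequence of parameters with $\alpha_0\uparrow1$ and, by compactness, with $\theta$ converging in $J$. Along this sequence, the rates $b_\pm$ in (2) converge and the limit satisfies (1). So Theorem 1 applies to all but finitely many terms.

Let $\mathcal O$ be the open set of nonconstant configurations. Each of them has nearest neighbors $x_0,x_1$ with values 0 and 1. Choose a cube $Q$ of the size of $\omega$, at bounded distance from this pair, whose first coordinates exceed those of both sites by at least three.

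We write $\omega$ into $Q$ one site at a time, in decreasing order of the first coordinate. To give $y\in Q$ the value $i$, we copy the value of $x_i$ along a self-avoiding nearest neighbor path that avoids $x_{1-i}$ and crosses $Q$ from the left along the row of $y$. This changes neither $x_0$, nor $x_1$, nor a site already written.

The whole procedure uses a bounded number of voting marks in a bounded region. With probability bounded below, they occur in the right order by time one and no other mark involves the region. So $\mathcal O$ satisfies the assumption of Theorem 1.

Both constant configurations are absorbing. Applying Theorem 1 to the event that neither is reached gives the stated limit, and integrating against a stationary distribution gives uniqueness. This contradicts the choice of the sequence. $\square$
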